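\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\core}{core}

\title[Trees with prescribed reconstructions]{Locally finite trees with a prescribed number of reconstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{reconstruction} of a graph $G$ is a graph with the same multiset of vertex-deleted subgraphs as $G$. \emph{Edge-reconstructions} are defined analogously. Bowler, Erde, Heinig, Lehner and Pitz found two trees of maximum degree three which are reconstructions of each other in both senses, although neither embeds in the other.

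We show that for all $1\le\kappa,\lambda\le\aleph_0$ some tree of maximum degree three has exactly $\kappa$ reconstructions and exactly $\lambda$ edge-reconstructions, none of which embeds in another. No other values are possible. We also show that a set $D$ of positive integers is the degree set of a non-reconstructible infinite tree if and only if $d,d+1\in D$ for some $d\geq 2$. In particular, there are non-reconstructible locally finite trees without leaves.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{vertex-cards} of a graph $G$ are the graphs $G-v$ with $v\in V(G)$, and its \emph{edge-cards} are the graphs $G-e$ with $e\in E(G)$. A graph $H$ is \emph{hypomorphic} to $G$ if some bijection $V(G)\to V(H)$ matches vertices with isomorphic cards, and \emph{edge-hypomorphic} to $G$ if some bijection $E(G)\to E(H)$ does the same for edges. Let $\rec(G)$ and $\rec'(G)$ be the numbers of isomorphism types of graphs hypomorphic and edge-hypomorphic to $G$. Then $G$ is \emph{reconstructible} if $\rec(G)=1$, and \emph{edge-reconstructible} if $\rec'(G)=1$. The \emph{degree set} of $G$ is the set of degrees of its vertices.

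Finite trees with at least three vertices are reconstructible by a theorem of Kelly \cite{K}, whereas infinite graphs need not be, as Fisher \cite{F} showed. Harary, Schwenk and Scott \cite{HSS} conjectured that Kelly's theorem extends to locally finite trees. Work of Bondy and Hemminger \cite{BH}, Thomassen \cite{Th} and Andreae \cite{A} confirms this for trees with at most countably many ends; see also the survey \cite{NW}. The general conjecture, however, is false.

\begin{theorem}[Bowler, Erde, Heinig, Lehner and Pitz \cite{B1}]\label{t:old}
Some two infinite trees of maximum degree three are both hypomorphic and edge-hypomorphic, while neither embeds in the other.
\end{theorem}

The same authors later constructed non-reconstructible connected graphs of bounded degree with one end and with countably many ends \cite{B2}. All these examples come in pairs, and the full list of their reconstructions is not determined. The trees in Theorem~\ref{t:old} have degree set $\{1,2,3\}$, and their construction relies on leaves and on arbitrarily long paths of vertices of degree two.

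Our main theorem replaces the pair by any countable family, shows that there are no reconstructions outside the family, and prescribes the degree set and the two hypomorphy relations.

\begin{theorem}\label{t:main}
Let $\sim_V$ and $\sim_E$ be equivalence relations on a non-empty countable set $I$, and let $D$ be a set of positive integers containing three consecutive integers. Then there are infinite trees $T_i$ $(i\in I)$, each with degree set $D$, such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $T_i$ does not embed in $T_j$ for $i\ne j$, and every embedding of $T_i$ in itself is an automorphism;
\item a graph is hypomorphic to $T_i$ if and only if it is isomorphic to some $T_j$ with $j\sim_V i$;
\item a graph is edge-hypomorphic to $T_i$ if and only if it is isomorphic to some $T_j$ with $j\sim_E i$.
\end{enumerate}
If we only assume that $d,d+1\in D$ for some $d\ge2$, then there are such trees satisfying {\upshape(a)} and {\upshape(b)}.
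\end{theorem}

Take $D=\{1,2,3\}$ and let both relations have a single class. For $|I|=2$ we recover Theorem~\ref{t:old}. For $I=\N$ we obtain infinitely many trees, any two of which satisfy that theorem. If instead $I$ is the union of a $\sim_V$-class and a $\sim_E$-class meeting in one point, we obtain the following.

\begin{cor}
For all cardinals $1\le\kappa,\lambda\le\aleph_0$ there is a tree $T$ of maximum degree three with $\rec(T)=\kappa$ and $\rec'(T)=\lambda$.
\end{cor}

Thus a reconstructible locally finite tree can have infinitely many edge-reconstructions. By contrast, Greenwell \cite{G} proved that reconstructible finite graphs with at least four edges and no isolated vertices are edge-reconstructible.

For $D=\{2,3\}$, Theorem~\ref{t:main} gives non-reconstructible subdivisions of the $3$-regular tree. Our second theorem shows that the hypotheses on $I$ and $D$ cannot be weakened.

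\begin{theorem}\label{t:sharp}
Let $T$ be an infinite locally finite tree with degree set $D$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Both $\rec(T)$ and $\rec'(T)$ are at most $\aleph_0$.
\item If there is no $d\ge2$ with $d,d+1\in D$, then $\rec(T)=1$.
\item If $D$ does not contain three consecutive integers, then $\rec'(T)\le2$.
\end{enumerate}
\end{theorem}

Together, the two theorems determine for every $\kappa\ge2$ the degree sets of infinite locally finite trees with $\rec(T)=\kappa$, and for every $\lambda\ge3$ those with $\rec'(T)=\lambda$. We leave one value undecided.

\begin{prob}
If an infinite locally finite tree $T$ has $\rec'(T)=2$, must its degree set contain three consecutive integers?
\end{prob}

Several ingredients of the proof come from earlier work. From \cite{B1} we take the method of extending all leaves of one colour in the same way, the recursive closure which achieves this, and the use of large complete trees as landmarks. Shifting along a double ray which carries copies of one tree on its left half and of another on its right half is a device of Tyomkyn \cite{Ty}. Abdi Kalow, Laflamme, Tateno and Woodrow \cite{ALTW} use decorated double rays, and labels encoded by finite trees, to prescribe the number of trees mutually embeddable with a given tree. What we add is an operation which transfers a card from one tree to another and has no unintended effect on the cards considered earlier, together with a way of recovering colours that works for every degree set in Theorem~\ref{t:main}.

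Section~\ref{s:sketch} outlines the argument. Section~\ref{s:sub} introduces the two operations from which the trees are built. Theorem~\ref{t:main} is proved in Section~\ref{s:con} and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}. Undefined notation is as in \cite{D}.

\section{Sketch of the construction}\label{s:sketch}

Each $T_i$ is the union of a sequence of trees $T_i^n$ with coloured leaves, called ports. In each step we attach rooted trees at ports, using the same tree at all ports of one colour. Colour-preserving isomorphisms therefore survive all later steps. There are two kinds of step.

A \emph{comb step} gives a tree $S$ a card of a tree $T$. Let an edge $vc$ split $T$ into $A\ni c$ and $W\ni v$. At the ports of some colour we attach the midpoint of a double ray. This double ray carries copies of $A$ at negative positions, copies of $S$ at positive positions, and copies of $W$ at all non-positive positions. In the enlarged $S$, cut off the copy of $W$ at position $0$. What remains is the enlarged $A$, shifted by one position. So the new $S$ shares with the new $T$ its cards at $v$ and at $vc$.

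A \emph{marker step} attaches a finite tree at every port. It makes the colours of the ports near a given vertex visible in the uncoloured tree. Such steps rule out, one at a time, all isomorphisms and embeddings of the final trees which do not come from coloured ones.

Marker steps also give the upper bound on the number of reconstructions. Any reconstruction $H$ differs from $T_i$ in finitely many edges, so it is already present at some stage. Deleting a suitable vertex from a new marker of $H$ gives a card which no other tree has at that time, a \emph{signature} of $H$. Later, cards spread only by comb steps, and these only pass cards between the $T_j$. So if $T_i$ ends up with the signature of $H$, then $H$ was one of the $T_j$.

Finally, a comb step transfers a vertex-card and an edge-card together. To keep $\sim_V$ and $\sim_E$ independent, we choose $v$ and $c$ so that the card we did not ask for is never a signature.

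\section{Substitution at coloured leaves}\label{s:sub}

Fix an integer $d\ge2$. Write $R_b$ for the ball of radius $b$ in the $(d+1)$-regular tree. The complete $d$-ary tree of \emph{height} $h$ has its leaves at distance $h$ from the root. It contains $R_b$ if $h\ge 2b$. We use the following well-known fact repeatedly.

\begin{lemma}\label{l:fix}
An embedding of a locally finite tree in itself which fixes a vertex is surjective.
\end{lemma}
\begin{proof}
It maps each of the finite balls around that vertex injectively to itself.
\end{proof}

\begin{defn}[Template]
A \emph{template} is a locally finite tree in which some leaves, the \emph{ports}, have been given colours. The other vertices are \emph{inner}, and we require that there is at least one. An \emph{embedding of templates} is a graph embedding which maps every port to a port of the same colour. It is an \emph{isomorphism} if it has an inverse of the same kind.
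\end{defn}

Vertices and edges are the two \emph{kinds} of \emph{element}. An edge of a template $P$ is \emph{deletable} if both its ends are inner, and a vertex is \emph{deletable} if it and all its neighbours are inner. The \emph{cards} of $P$ are the forests $P-u$ with $u$ deletable. They are \emph{template forests}, that is, finite disjoint unions of templates. An \emph{extension} of $P$ is an uncoloured tree obtained by attaching arbitrary rooted trees at the ports of $P$.

\begin{defn}[Substitution]
A \emph{substitution} $\sigma$ assigns to certain colours $x$ a template $\sigma(x)$ rooted at an inner vertex. For a template forest $F$, we form $F\sigma$ by identifying every port of such a colour $x$ with the root of its own copy of $\sigma(x)$. These ports become inner vertices.
\end{defn}

Every isomorphism $F\to F'$ extends naturally to an isomorphism $F\sigma\to F'\sigma$. If $u$ is deletable in $P$, then it is deletable in $P\sigma$, and $P\sigma-u=(P-u)\sigma$.

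For the rest of this section fix a finite set $C$ of \emph{old} colours. The letters $H,P,Q,S,T$ denote templates, and $F$ a template forest, with old colours only.

\subsection{Combs}
A comb substitution depends on the following data: templates $T$ and $S$; a deletable edge $vc$ of $T$, splitting it into templates $A\ni c$ and $W\ni v$; ports $a$ of $A$ and $s$ of $S$ of a common colour $x$; and an integer $N\ge3$.

\begin{defn}[Frame]
Take a double ray $(z_j)_{j\in\Z}$, and for each $k\in\Z$ join a new vertex $p_k$ to $z_{(2k+1)N}$. Add $d-2$ ports at each $z_j$ with $N\mid j$, and $d-1$ ports at every other $z_j$ and at every $p_k$. Using distinct new colours $\gamma,\gamma_0,\dots,\gamma_{2N-1}$, give the ports at $p_k$ colour $\gamma$ and those at $z_j$ colour $\gamma_{j \bmod 2N}$. The result is the \emph{frame}. The vertices $q_k=z_{2kN}$ are its \emph{sockets}.
\end{defn}

\begin{defn}[Comb substitution]
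The \emph{comb} has root $q_0$ and consists of the frame together with
\begin{itemize}
\item for each $k<0$, a copy $A_k$ of $A$, with $a$ identified with $q_k$;
\item for each $k>0$, a copy $S_k$ of $S$, with $s$ identified with $q_k$;
\item for each $k\le0$, a copy $W_k$ of $W$, whose copy $w_k$ of $v$ is joined to $p_k$.
\end{itemize}
The sockets are inner vertices of the comb. Start with one comb, attach a new comb by its root at every port of colour $x$, and repeat this infinitely often. The union is $\sigma(x)$. The \emph{comb substitution} $\sigma$ affects no other colour.
\end{defn}

So $P\sigma$ is made up of disjoint frames, disjoint \emph{blocks}, and the edges $p_kw_k$. The blocks are the \emph{central} block $P$ and the copies of $A$, $S$ and $W$. We regard each block as a template in its own right, whose ports of colour $x$ are the sockets it contains. Every socket lies in exactly one frame and one block. Deleting all frames leaves one component for each block, consisting of its inner vertices. The central block is the only block that is attached to frames only at their roots $q_0$.

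All inner vertices of frames have degree $d+1$ in $P\sigma$, except for the $p_k$ with $k>0$, which have degree $d$.

\begin{lemma}\label{l:transfer}
Let $p_0w_0$ belong to the comb attached at $s$ in $S\sigma$. There is an isomorphism $T\sigma-vc\to S\sigma-p_0w_0$ mapping $v$ to $w_0$. In particular, $T\sigma-v\cong S\sigma-w_0$.
\end{lemma}
\begin{proof}
The components containing $v$ and $w_0$ are both copies of $W\sigma$. Let $A^*$ and $S^*$ be defined like $A\sigma$ and $S\sigma$, but with nothing attached at $a$ and $s$. The other component $A\sigma$ of $T\sigma-vc$ is a frame carrying $A^*$ at $q_k$ and $W\sigma$ at $p_k$ for $k\le0$, and $S^*$ at $q_k$ for $k\ge1$. The other component of $S\sigma-p_0w_0$ has the same description with the ranges $k\le-1$ and $k\ge0$. Translating the frame gives an isomorphism.
\end{proof}

\begin{lemma}\label{l:frame}
Every embedding of the frame in $Q\sigma$ maps it onto a frame. Writing primes for the vertices of that frame, there is an integer $t$, the \emph{shift}, such that $q_k\mapsto q'_{k+t}$ and $p_k\mapsto p'_{k+t}$ for all $k$. If the embedding extends to the edge $p_0w_0$, then $t\le0$.
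\end{lemma}
\begin{proof}
If $N\nmid j$, the colours force $z_j$ to be mapped to a vertex $z'_{j'}$ of some frame with $j'\equiv j\pmod{2N}$. All neighbours of $z'_{j'}$ lie in its frame, so two such images at distance at most two lie in the same frame. Hence the double ray is mapped onto the double ray of one frame. The images of $z_1$ and $z_2$ show that it is translated by $2tN$ for some $t$. The vertex $p_k$ is not a leaf, so it is mapped to $p'_{k+t}$. Corresponding vertices carry equally many ports, so the map is onto the frame. Finally, $p_0$ has degree $d+1$ once $p_0w_0$ is added, whereas $p'_t$ has degree $d$ if $t>0$.
\end{proof}

The next lemma says that the coincidences in Lemma~\ref{l:transfer} are the only ones that $\sigma$ creates among old templates and old cards.

\begin{lemma}\label{l:comb}
Let $\sigma$ be a comb substitution.
\begin{enumerate}[label={\upshape(\roman*)}]
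\item If $P\sigma\cong Q\sigma$, then $P\cong Q$.
\item Let $u$ be deletable in $H\sigma$, with $H\sigma-u\cong F\sigma$. Then one of the following holds:
\begin{itemize}
\item $u$ is a deletable element of $H$, and $H-u\cong F$;
\item $H\cong S$, the element $u$ is the vertex $w_0$ or the edge $p_0w_0$ of a comb attached at a port of $H$, and $F$ is isomorphic to the card $T-v$ or $T-vc$ of $T$, respectively.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Lemma~\ref{l:frame} to an isomorphism and to its inverse. It follows that frames are mapped bijectively to frames, all with shift $0$. So blocks are mapped to blocks, and the central block to the central block.

(ii) Let $f\colon F\sigma\to H\sigma-u$ be an isomorphism. Every port of $H\sigma$ is the image of a port. By Lemma~\ref{l:frame}, therefore, $f$ maps the frames of $F\sigma$ bijectively to those of $H\sigma$, and $u$ belongs to no frame. As sockets have degree $d+1$ in $F\sigma$, deleting $u$ does not lower the degree of any socket.

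Suppose that a frame is mapped with shift $t\ne0$. Then $t<0$, and the vertices $p'_{t+1},\dots,p'_0$ of the image frame have degree $d$ in $H\sigma-u$ but degree $d+1$ in $H\sigma$. Consequently
\begin{equation}\label{e:shift}
t=-1\quad\text{and}\quad u\in\{w'_0,\ p'_0w'_0\}.
\end{equation}

If $u$ is an element of $H$, then it is deletable in $H$, since its deletion affects no socket and no port of $H\sigma$. Hence $(H-u)\sigma\cong F\sigma$, and applying (i) to the components gives $H-u\cong F$.

Otherwise $f$ maps some block $B$ of $F\sigma$ isomorphically onto $H$. Suppose that $B$ is a component of $F$. Extend the inverse of $f|_B$ to an isomorphism $H\sigma\to B\sigma$ and follow it by $f$. This embeds $H\sigma$ in a component of $H\sigma-u$ and fixes $H$, contrary to Lemma~\ref{l:fix}.

So $B$ is one of the blocks $A_k$, $S_k$, $W_k$ of some comb. Since $H$ is attached to frames only at their roots, $B$ is not $W_k$, and the frame of this comb has shift $-k\neq0$. By \eqref{e:shift} we have $B=S_1$, and $u$ is $w'_0$ or $p'_0w'_0$ in the comb attached at the port $f(q_1)$ of $H$. If $u=w'_0$, then $u$ is adjacent to no port or socket, so $v$ is deletable in $T$. Now $f|_B$ gives an isomorphism $S\to H$ with $s\mapsto f(q_1)$. By Lemma~\ref{l:transfer}, $H\sigma-u$ is therefore isomorphic to $(T-v)\sigma$ or $(T-vc)\sigma$, respectively, and (i) completes the proof.
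\end{proof}

\subsection{Markers}
A marker substitution depends on two integers $b,r\ge1$. Put $h=2b+1$, choose distinct integers $\ell_x\ge r+3$ for $x\in C$, and choose $L>r+h+1+\max_x\ell_x$.

\begin{defn}[Marker substitution]
For $x\in C$ take a path $m_0m_1\dots m_{\ell_x}$ rooted at $m_0$. Add two complete $d$-ary trees of height $h$, one rooted at a new child of $m_0$ and the other at $m_{\ell_x}$. Their roots are the \emph{first} and \emph{second beacon}. Call the resulting tree the \emph{skeleton}, and call all its vertices \emph{heavy}.

Now add children, level by level down to depth $L$, so that at depths less than $L$ each heavy vertex has $d$ children and each \emph{light} vertex has $d-1$. If a vertex has no child in the skeleton, exactly one of its new children is heavy. All other new vertices are light. The vertices at depth $L$ are the ports.

This defines a rooted template $M_x$. All ports of all the $M_x$ receive distinct new colours. The \emph{marker substitution} is given by $\tau(x)=M_x$ for all $x\in C$, and the attached copies of the $M_x$ are the \emph{markers}.
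\end{defn}

Every inner vertex of $M_x$ has a heavy child, and $M_x$ is the union of the paths between its ports. Two ports of $Q\tau$ lie in the same marker if and only if their distance is at most $2L$. Therefore
\begin{equation}\label{e:marker}
\text{every embedding of $M_x$ in $Q\tau$ is the natural isomorphism onto a marker.}
\end{equation}
We call the vertex $m_2$ and the edge $m_1m_2$ of each marker \emph{special}. Both are deletable.

\begin{lemma}\label{l:marker}
Let $\tau$ be a marker substitution.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $P\tau\cong Q\tau$, then $P\cong Q$.
\item If $u$ is deletable in $H\tau$ and $H\tau-u\cong F\tau$, then $u$ is a deletable element of $H$ and $H-u\cong F$.
\item Let $u$ be special in $P\tau$, and let $u'$ be a deletable element of $Q\tau$ of the same kind. If $P\tau-u\cong Q\tau-u'$, then $u'$ is special and $P\cong Q$.
\end{enumerate}
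\end{lemma}
\begin{proof}
(i) By \eqref{e:marker}, an isomorphism maps markers bijectively to markers of the same type, root to root. So it restricts to an isomorphism $P\to Q$.

(ii) By \eqref{e:marker}, every marker of $H\tau$ is the image of a marker of $F\tau$, whose root has degree $d+1$. So deleting $u$ affects no vertex of a marker. Hence $u$ is deletable in $H$, and (i) applies to the components of $(H-u)\tau\cong F\tau$.

(iii) Let $f$ be an isomorphism and $M$ the marker containing $u$. In either forest, two ports are at distance at most $2L$ exactly if they lie in one marker and are not separated by the deleted element. The map $f$ preserves this equivalence relation, and the colours in a class show whether it contains all the ports of its marker. Hence $u'$ lies in a marker $M'$ of the same type as $M$, and partitions the ports of $M'$ just as $u$ partitions those of $M$. Since $m_1$ and $m_2$ have degree at least three in $M$ and all leaves of $M$ are ports, no other element of the same kind induces this partition. So $u'$ is special.

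The component of $M-u$ containing $m_0$ is the union of the paths between its ports, as $m_0$ and $m_1$ both have a child off the path $m_0m_1m_2$. So $f$ maps it onto the corresponding part of $M'$, root to root. By \eqref{e:marker}, the remaining markers are mapped bijectively to the remaining markers. Thus $f$ restricts to an isomorphism $P\to Q$.
\end{proof}

So far all maps have been assumed to preserve colours. The last lemma of this section recovers the colours from the uncoloured tree.

\begin{lemma}\label{l:visible}
Let $\tau$ be a marker substitution with parameters $b,r$, and suppose that $Q$ contains no $R_b$. Let $f$ be a graph embedding of $P\tau$ in an extension of $Q\tau$ which maps an inner vertex $u$ of $P$ to an inner vertex $u'$ of $Q$. Then $f$ maps every port of $P$ within distance $r$ of $u$ to a port of $Q$ of the same colour.
\end{lemma}
\begin{proof}
Root the trees at $u$ and $u'$, so that $f$ preserves depths and parents. For a vertex $y$ of $Q\tau$, let $\rho(y)$ be the largest height of a complete $d$-ary subtree of $Q\tau$ descending from the root $y$.

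Light vertices have $\rho=0$, so heavy vertices with a light child have $\rho=1$. It follows that beacons have $\rho=h+1$, that roots of markers have $\rho\le2$, and that all other vertices of markers have $\rho\le h$. If a complete $d$-ary tree of height $k\ge2$ descends from an inner vertex of $Q$, then it meets roots of markers only at relative depth at least $k-2$. Its top part of height $k-2$ thus lies in $Q$, whence $k-2<2b$ and $k\le h$. So the beacons are exactly the vertices with $\rho>h$.

Let $y$ be a port of $P$ of colour $x$ and depth at most $r$. The complete trees of height $h+1$ below the two beacons of its marker lie at depth less than $L$. Their images therefore lie in $Q\tau$, and both beacons are mapped to beacons. The image of the first has depth at most $r+1$, so it is a first beacon. Its parent $f(y)$ is then a port of $Q$, say of colour $x'$. The second is mapped to a beacon $\ell_x$ levels below $f(y)$. Hence $\ell_x=\ell_{x'}$ and $x=x'$.
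\end{proof}

\section{The construction}\label{s:con}

We prove both assertions of Theorem~\ref{t:main} together. For the first, the \emph{full case}, choose $d\geq2$ with $d-1,d,d+1\in D$. For the second, the \emph{vertex case}, choose $d\ge2$ with $d,d+1\in D$. We may assume that $I\subseteq\N$.

\subsection{Preliminaries}
We first locate the possible reconstructions of a tree.

\begin{lemma}\label{l:finite}
Let $H$ be hypomorphic or edge-hypomorphic to an infinite locally finite tree $T$. Then $H$ is isomorphic to a tree obtained from $T$ by deleting and adding finitely many edges. In the hypomorphic case, corresponding vertices have equal degrees.
\end{lemma}
\begin{proof}
A cycle or a vertex of infinite degree in $H$ would survive in some card, so $H$ is a locally finite forest. Its cards have finitely many components, so $H$ has a finite number $k$ of components. In the edge case each card of $H$ has $k+1$ components, so $k=1$.

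In the vertex case let $\varphi\colon V(T)\to V(H)$ match the cards. Counting components gives $\deg\varphi(v)=\deg v-k+1$, so the minimum degrees satisfy $\delta(H)=\delta(T)-k+1$. If $H$ had an isolated vertex, then all but at most one of the vertices of $T$ would be adjacent to a leaf. Then $T$ would have infinitely many leaves, none of them adjacent to a leaf, a contradiction. So some card of $H$ has a vertex of degree $\delta(H)-1$. All cards of $T$ have minimum degree at least $\delta(T)-1$. Hence $k=1$, and $\varphi$ preserves degrees.

In both cases, identifying a card of $H$ with a card of $T$ now gives the result.
\end{proof}

A comb step inserts copies of $A$, in which $c$ has lost an edge. To keep all degrees in $D$ we record which edges a vertex can afford to lose.

\begin{defn}[Admissible orientation]
An \emph{admissible orientation} of a template directs some of its edges, and in the full case all of them, so that:
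\begin{enumerate}[label={\upshape(O\arabic*)}]
\item\label{o1} every edge at a port points to the port, and every inner vertex has a directed path to a port;
\item\label{o2} if an inner vertex $y$ has in-degree $k$, then $\deg y-j\in D$ for $0\le j\le k$.
\end{enumerate}
\end{defn}

\begin{defn}[Core; linked set]
If $P$ has at least two ports, $\core(P)$ is the template formed by the paths between its ports. A set $X$ of vertices is \emph{$b$-linked} if any two of its members are joined by a finite sequence in $X$ whose consecutive terms are at distance at most $b$.
\end{defn}

\subsection{The recursive construction}
We shall define templates $T_i^0$ with inner vertices $o_i$, such that the degrees of the inner vertices of $T_i^0$ form the set $D$. \emph{Step $n$} chooses a comb or marker substitution $\sigma_n$ and puts $T_i^{n+1}=T_i^n\sigma_n$ for all $i$. If $F$ is a template forest with the colours of stage $n$, we write $F^k=F\sigma_n\cdots\sigma_{k-1}$ for $k\ge n$, and $F^\infty$ for the uncoloured union of the $F^k$. The final trees are $T_i=\bigcup_nT_i^n$.

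Let $\F_n$ be the set of all templates that arise as a component after deleting and adding finitely many edges between inner vertices of some $T_i^n$. This set is countable, and it contains the components of all cards of its members. If $P\in\F_n$, then $P\sigma_n\in\F_{n+1}$.

\begin{defn}[Signature; protected element]
If $\sigma_n$ is a marker substitution, $P\in\F_n$, and $u$ is a special element of one of the markers attached in $P\sigma_n$, then $P\sigma_n-u$ is a \emph{signature born at step $n$}, of the same kind as $u$. A deletable element $y$ of $T_i^k$ is \emph{protected} if $T_i^k-y\cong F^k$ for some signature $F$ of the same kind as $y$ born at a step $n<k$.
\end{defn}

For each $n$ we maintain a finite set $C_n$ and an integer $b_n\geq1$ such that, for all $i,j\in I$:
\begin{enumerate}[label={\upshape($\dagger$\arabic*)}]
\item\label{colours} the set of colours used in $T_i^n$ is exactly $C_n$;
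\item\label{orient} $T_i^n$ has an admissible orientation, which for $n>0$ extends that of $T_i^{n-1}$;
\item\label{bound} $T_i^n$ contains no $R_{b_n}$, and its set of ports is infinite and $b_n$-linked;
\item\label{cores} the image of every embedding of $\core(T_i^n)$ in $T_j^n$ contains all ports of $T_j^n$;
\item\label{rigid} if there is an embedding of $T_i^n$ in $T_j^n$, then $i=j$ and the embedding fixes $o_i$;
\item\label{protect} in the full case, the protected vertices of $T_i^n$ are pairwise non-adjacent and have out-degree $d$, while its protected edges are pairwise disjoint and have tails of out-degree at least two.
\end{enumerate}

Each step performs one \emph{task}. The tasks available at stage $n$, and what it means to perform them at step $n$, are as follows.
\begin{itemize}
\item[(V)] A triple $(i,j,v)$, where $i\sim_Vj$ and $v$ is a deletable vertex of $T_i^n$. It is performed by a comb substitution with $T=T_i^n$, $S=T_j^n$ and this vertex $v$. In the full case the edge $vc$ must be unprotected.
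\item[(E)] In the full case only, a triple $(i,j,e)$, where $i\sim_Ej$ and $e$ is a deletable edge of $T_i^n$. It is performed by a comb substitution with $T=T_i^n$, $S=T_j^n$ and $vc=e$, where $v$ is unprotected.
\item[(I)] A tuple $(P,Q,u,u')$, where $P,Q\in\F_n$ have inner vertices $u,u'$ respectively. It is performed by a marker substitution $\tau$ with the following property: if some graph isomorphism from an extension of $P\tau$ to an extension of $Q\tau$ maps $u$ to $u'$, then $P\cong Q$.
\item[(N)] A triple $(i,j,u')$, where $u'$ is an inner vertex of $T_j^n$ and $(j,u')\ne(i,o_i)$. It is performed by a marker substitution after which no graph embedding of $T_i^{n+1}$ in an extension of $T_j^{n+1}$ maps $o_i$ to $u'$.
\end{itemize}
A task remains available at every later stage $k$, with $P,Q$ replaced by $P^k,Q^k$ in (I). We shall show that any available task can be performed while maintaining \ref{colours}--\ref{protect}. Only countably many tasks arise at each stage, so we can arrange that \emph{every task is performed infinitely often}.

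\subsection{The limit trees have the required properties}
There are infinitely many marker steps. Hence every element of $T_i$ is deletable in $T_i^n$ for all large $n$. Degrees of inner vertices never change, so \ref{orient} and the choice of $T_i^0$ show that $T_i$ has degree set $D$.

By the tasks (N), any embedding of $T_i$ in $T_j$ has $i=j$ and fixes $o_i$. With Lemma~\ref{l:fix} this proves Theorem~\ref{t:main}(a).

Let $i\sim_Vj$, allowing $i=j$, and let $v$ be a vertex of $T_i$. By Lemma~\ref{l:transfer}, each performance of the task $(i,j,v)$ creates a new vertex $w_0$ with $T_i-v\cong T_j-w_0$. So $T_i$ and $T_j$ have the same vertex-cards up to isomorphism, and each occurs exactly $\aleph_0$ times in both trees. Thus $T_i$ and $T_j$ are hypomorphic. In the full case the tasks (E) show in the same way that $T_i$ and $T_j$ are edge-hypomorphic when $i\sim_Ej$. It remains to exclude all other reconstructions.

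\begin{claim}\label{c:faithful}
If $P,Q\in\F_n$ and $P^\infty\cong Q^\infty$ as graphs, then $P\cong Q$ as templates.
\end{claim}
\begin{proof}
Let $f$ be an isomorphism and $u$ an inner vertex of $P$. For large $k$ the vertex $f(u)$ is inner in $Q^k$, so some step $k\geq n$ performs the task $(P^k,Q^k,u,f(u))$. Hence $P^k\cong Q^k$. Now apply Lemmas~\ref{l:comb}(i) and~\ref{l:marker}(i) to the steps $k-1,\dots,n$.
\end{proof}

\begin{claim}
Every graph $H$ hypomorphic to $T_i$ is isomorphic to some $T_j$ with $j\sim_Vi$. In the full case, the same holds for edge-hypomorphy and $\sim_E$.
\end{claim}
\begin{proof}
For the first statement, let $\sim$ be $\sim_V$ and let all elements, cards and signatures below be of the vertex kind. For the second, use $\sim_E$ and the edge kind.

By Lemma~\ref{l:finite} we may assume that $H$ is a tree obtained from $T_i$ by changing finitely many edges. Choose a marker step $n$ so late that the ends of these edges are inner vertices of $T_i^n$. Making the same changes in $T_i^n$ gives a template $P\in\F_n$ with $P^\infty=H$. As $P$ has a port, it has a signature $F=P\sigma_n-u$.

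Now $F^\infty$ is a card of $H$, so $F^\infty\cong T_i-y$ for some $y$. If $k>n$ and $y$ is deletable in $T_i^k$, then Claim~\ref{c:faithful}, applied to components, gives $F^k\cong T_i^k-y$. We may therefore choose $k>n$ minimal such that $F^k$ is isomorphic to a card of $T_j^k$ for some $j\sim i$.

Suppose that $k>n+1$, and apply Lemma~\ref{l:comb}(ii) or~\ref{l:marker}(ii) to $F^k=F^{k-1}\sigma_{k-1}$. By minimality, $\sigma_{k-1}$ is a comb substitution and the second outcome of Lemma~\ref{l:comb}(ii) occurs. So $S\cong T_j^{k-1}$, which by \ref{rigid} means that $S=T_j^{k-1}$. Moreover, $F^{k-1}$ is isomorphic to the card of $T=T_g^{k-1}$ at $v$ or at $vc$, according to its kind. This element is therefore protected. In the full case, a task (E) never uses a protected $v$ and a task (V) never uses a protected $vc$; in the vertex case there are no tasks (E). So step $k-1$ performed a task (V) if $F$ is of the vertex kind, and a task (E) if it is of the edge kind. Hence $g\sim j\sim i$, contradicting minimality.

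Thus $k=n+1$. Lemma~\ref{l:marker}(iii) gives $P\cong T_j^n$, and so $H\cong T_j$.
\end{proof}

This proves Theorem~\ref{t:main}, once the recursion has been carried out.

\subsection{The base case}
Take a ray $y_0y_1\dots$, and for each $k\in D$ join a new vertex $t_k$ to $y_{2k}$. Add ports until every $y_j$ has degree $d+1$ and every $t_k$ has degree $k$. To obtain $T_i^0$, colour one port at $y_0$ and one at $y_{2i+1}$ black, and all other ports white. Put $o_i=y_0$ and $b_0=4$.

Properties \ref{colours} and \ref{bound} are immediate, and \ref{protect} is vacuous. For \ref{orient}, direct the edges at ports towards the ports, direct $t_k\to y_{2k}$, and direct $y_j\to y_{j+1}$ for all even $j$, or for all $j$ in the full case. Then the $t_k$ have in-degree zero. The $y_j$ have in-degree at most one, or at most two in the full case. So the orientation is admissible.

Let $f$ embed $\core(T_i^0)$ in $T_j^0$. The black ports of $T_i^0$ are at distance $2i+3$, so $i=j$. If $f$ exchanged them, it would map $y_{2i+1}y_{2i+2}\dots$ to a ray which starts at $y_0$ and avoids $y_1$, and there is no such ray. Hence $f$ fixes $o_i$. By Lemma~\ref{l:fix} it maps the core onto itself. This proves \ref{cores} and \ref{rigid}.

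\subsection{The inductive step: construction}
Assume \ref{colours}--\ref{protect} at stage $n$, and take $C_n$ as the set of old colours. We show how to perform each type of task.

\smallskip\noindent\emph{Tasks {\upshape(V)} and {\upshape(E)}.}
For a task (V), let $c$ be an out-neighbour of $v$. One exists by \ref{o1}, and it is inner since $v$ is deletable. In the full case we can choose $vc$ unprotected: if one edge leaving $v$ is protected, then by \ref{protect} there is a second, which is not.

For a task (E), let $e$ point from $y$ to $y'$. If $y$ is unprotected, put $(v,c)=(y,y')$. Otherwise put $(v,c)=(y',y)$. In the latter case \ref{protect} shows that $v$ is unprotected and that $c$ has out-degree $d$.

\begin{claim}\label{c:A}
The component $A$ of $T-vc$ containing $c$ inherits an admissible orientation.
\end{claim}
\begin{proof}
Suppose that $v\to c$. Then no directed path leaves $A$, and the degree and in-degree of $c$ both fall by one. So \ref{o1} and \ref{o2} persist.

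Otherwise we are in the full case and $c$ has out-degree $d\ge2$ in $T$. A directed path leaving $A$ can be rerouted through another out-neighbour of $c$, which gives \ref{o1}. The only new requirement in \ref{o2} is that $d-1\in D$, and this holds.
\end{proof}

In particular $A$ has a port $a$, and by \ref{colours} the template $S$ has a port $s$ of the same colour. Let $\sigma_n$ be the comb substitution with these data and $N=b_n+3$.

\smallskip\noindent\emph{Task {\upshape(I)}.}
Choose $b$ such that neither $P$ nor $Q$ contains $R_b$. This is possible by \ref{bound}, since for large $b$ the tree $R_b$ contains more disjoint copies of $R_{b_n}$ than there are added edges. If $P\cong Q$, put $r=1$. Otherwise K\H{o}nig's lemma gives an $r\geq1$ such that no isomorphism between the $r$-balls around $u$ in $P$ and $u'$ in $Q$ maps $u$ to $u'$ and preserves ports and colours. Let $\sigma_n$ be a marker substitution with parameters $b,r$.

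Suppose that a graph isomorphism $f$ between extensions of $P\sigma_n$ and $Q\sigma_n$ maps $u$ to $u'$. By Lemma~\ref{l:visible}, applied to $f$ and $f^{-1}$, it induces a colour-preserving bijection between the ports in the two $r$-balls. The $r$-ball in $P$ is obtained from the $r$-ball in the extension by removing everything strictly beyond these ports, and likewise for $Q$. So $f$ restricts to an isomorphism between the balls, and $P\cong Q$ by the choice of $r$.

\smallskip\noindent\emph{Task {\upshape(N)}.}
By Lemma~\ref{l:visible}, this task is performed by a marker substitution with parameters $b_n$ and $r$, where $r$ is given by the next claim.

\begin{claim}
For some $r\geq1$ there is no graph embedding $f_r$ of the $r$-ball around $o_i$ in $T_i^n$ in an extension of $T_j^n$ which maps $o_i$ to $u'$ and maps each port in the ball to a port of $T_j^n$ of the same colour.
\end{claim}
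\begin{proof}
Suppose that $f_r$ exists for all $r$. Let $g_r$ be $f_r$ followed by the map which collapses each attached tree to its port. As $T_j^n$ is locally finite, we may pass to a subsequence along which $g_r(y)$ is eventually constant for every vertex $y$. Call this value $g(y)$.

On any path between two ports, $g$ agrees with $f_r$ for large $r$. So $g$ embeds $\core(T_i^n)$ in $T_j^n$, and by \ref{cores} every port of $T_j^n$ is $g(q)$ for some port $q$. Suppose that $g(y)=g(q)$ for an inner vertex $y$. For large $r$, the path from $f_r(o_i)$ to $f_r(y)$ then contains $f_r(q)$. So the leaf $q$ lies on the path between the inner vertices $o_i$ and $y$, which is absurd.

Hence $g$ maps inner vertices to inner vertices, and so agrees with $f_r$ on any given finite set for large $r$. Thus $g$ embeds $T_i^n$ in $T_j^n$ with $g(o_i)=u'$, contrary to \ref{rigid}.
\end{proof}

\subsection{The inductive step: verification}
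Since every $T_i^n$ uses every colour in $C_n$, property \ref{colours} passes to stage $n+1$. We check the other properties in turn.

\begin{claim}
Property \ref{orient} holds at stage $n+1$.
\end{claim}
\begin{proof}
Keep the orientation of $T_i^n$, and direct all edges at new ports towards the ports.

In a marker, also direct the edges to heavy children away from the root, and in the full case all remaining edges as well. Following heavy children leads to a port. Heavy inner vertices have degree $d+1$ and in-degree one. Light inner vertices have degree $d$ and in-degree zero, or one in the full case. So the orientation is admissible.

In a comb, let the blocks inherit their orientations from $T$ and $S$. Direct $w_k\to p_k$ if $v\to c$, and $p_k\to w_k$ otherwise. By Claim~\ref{c:A}, and since $w_k$ has the same degree and in-degree as $v$, all inner vertices of blocks satisfy \ref{o2}. Each of them has a directed path to a port or to a frame.

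In each frame, direct $p_k\to z_{(2k+1)N}$. Direct $z_j\to z_{j+1}$ whenever $N\mid j$, and for all $j$ in the full case. Then every inner vertex of the frame has a directed path to a port. Each $z_j$ has degree $d+1$ and in-degree at most one, or at most two in the full case. Each $p_k$ has degree $d$ and in-degree zero, or degree $d+1$ and in-degree at most one. So again the orientation is admissible.
\end{proof}

\begin{claim}
Property \ref{bound} holds at stage $n+1$ for a suitable $b_{n+1}$.
\end{claim}
\begin{proof}
Put $K=L$ for a marker step and $K=2$ for a comb step. Every vertex of a new marker or frame is joined to a port by a path of length at most $K$ whose vertices have degree at most $d+1$.

Suppose that $T_i^{n+1}$ contains a copy $R$ of $R_{b_n+K+1}$. A non-leaf of $R$ whose degree in $T_i^{n+1}$ is at most $d+1$ has all its neighbours in $R$. So if one of the above paths started in the central $R_{b_n}$ of $R$, all its vertices would be non-leaves of $R$. This is impossible, as it ends in a port. Hence the central $R_{b_n}$ avoids all new markers and frames. It therefore lies in a copy of a subtree of some $T_j^n$, contrary to \ref{bound}.

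After a marker step the set of ports is $(b_n+2L)$-linked. Consider a comb step. The ports of $A$ form a $2b_n$-linked set, since a linking sequence in $T$ leaves and re-enters $A$ at ports within distance $b_n$ of $c$. The same holds for $W$. If $W$ has a port, then a linking sequence from it to $a$ shows that $W_k$ has a port within distance $b_n$ of $p_k$. The ports of a frame form a $4$-linked set, and every vertex of the frame is within distance two of one of them. Replacing sockets by nearby ports of their frames, we see that the ports of $T_i^{n+1}$ form a $(2b_n+4)$-linked set.

These bounds do not depend on $i$, and the set of ports is clearly still infinite.
\end{proof}

\begin{claim}
Properties \ref{cores} and \ref{rigid} hold at stage $n+1$.
\end{claim}
\begin{proof}
Let $f$ embed $\core(T_i^{n+1})$ in $T_j^{n+1}$. This core contains all new markers or frames.

First consider a marker step. By \eqref{e:marker}, $f$ maps markers onto markers and so embeds $\core(T_i^n)$ in $T_j^n$. By \ref{cores} at stage $n$, its image contains all markers, which proves \ref{cores}. If $f$ extends to an embedding of $T_i^{n+1}$, then by injectivity the extension embeds $T_i^n$ in $T_j^n$. This proves \ref{rigid}.

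Now consider a comb step. By Lemma~\ref{l:frame}, $f$ maps frames onto frames, and hence ports of blocks to ports of blocks of the same colour. Ports of different blocks are at distance at least $N>b_n$, because blocks are attached to a frame at vertices at least $N$ apart. So \ref{bound} and \ref{cores} yield the following.
\begin{itemize}
\item[$(*)$] If the core of a block $B$ of $T_i^{n+1}$ is isomorphic to the core of some $T_g^n$, then $f$ embeds $\core(B)$ in a single block $B'$. The image contains all ports of $B'$. If $B'$ is a copy of $A$ or $W$, then that subtree of $T$ contains all ports of $T$.
\end{itemize}
Let $B_0$ be the block which $(*)$ assigns to the central block $T_i^n$. If $B_0$ is a block $S_k$, then the socket $q_k$ at which it is attached is the image of a port of $T_i^n$, that is, of the root of a frame. Thus:
\begin{itemize}
\item[$(**)$] If $B_0$ is a block $S_k$, then some frame is mapped with shift $k>0$.
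\end{itemize}

To prove \ref{cores}, suppose first that $W$ has a port. Then neither $A$ nor $W$ contains all ports of $T$, so $B_0$ is not a copy of either. Also, all edges $p_0w_0$ lie in the core, so Lemma~\ref{l:frame} and $(**)$ show that $B_0$ is not a block $S_k$. Hence $B_0=T_j^n$, and $f$ maps the ports of $T_i^n$ onto those of $T_j^n$. At each port $y$ of colour $x$, it maps the attached copy of $\core(\sigma(x))$ into the copy at $f(y)$, root to root. By Lemma~\ref{l:fix} this map is onto. So all ports of $T_j^{n+1}$ lie in the image.

Suppose next that $W$ has no port. Then $\core(A)=\core(T)$, and $(*)$ applies to every block that has a port. Call a frame of $T_j^{n+1}$ \emph{covered} if it is the image of a frame, and call a block \emph{covered} if it occurs as some $B'$ in $(*)$. Every socket of a covered frame or block is the image of a socket, so both the frame and the block containing it are covered. The frames and the blocks with ports have connected union, since the copies of $W$ contain no sockets. So all of them are covered, and \ref{cores} follows.

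Finally, let $f$ extend to an embedding of $T_i^{n+1}$. By what we have just proved, every frame is the image of a frame. So the inner vertices of $T_i^n$ are mapped outside the frames, and $f$ embeds all of $T_i^n$ in $B_0$. By \ref{rigid} and Lemma~\ref{l:fix}, $T_i^n$ does not embed in the proper subtrees $A$ and $W$ of $T$. By $(**)$ and Lemma~\ref{l:frame}, $B_0$ is not a block $S_k$. Hence $B_0=T_j^n$, and \ref{rigid} at stage $n$ gives $i=j$ and $f(o_i)=o_i$.
\end{proof}

\begin{claim}
Property \ref{protect} holds at stage $n+1$.
\end{claim}
\begin{proof}
Let $u$ be protected in $T_i^{n+1}$. If its signature was born at step $n$, apply Lemma~\ref{l:marker}(iii). If it was born earlier, apply Lemma~\ref{l:marker}(ii) or~\ref{l:comb}(ii). There are three possibilities.
\begin{itemize}
\item The element $u$ was protected in $T_i^n$. The out-degrees of inner vertices of $T_i^n$ have not changed.
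\item The element $u$ is $m_2$ or $m_1m_2$ in a new marker. Both $m_1$ and $m_2$ have out-degree $d$.
\item The element $u$ is $w_0$ or $p_0w_0$ in a comb attached at a port of $T_i^n$, and $v$ or $vc$, respectively, is protected in $T$. The vertex $w_0$ has the same out-degree as $v$, and is the tail of $p_0w_0$ exactly if $v$ is the tail of $vc$. The vertex $p_0$ has out-degree at least $d$.
\end{itemize}
In each case the condition on out-degrees holds. Each marker or comb attached at a port of $T_i^n$ contains at most one protected vertex and at most one protected edge. Their vertices are not adjacent to any inner vertex of $T_i^n$ or to any vertex of another such marker or comb. So protected vertices remain pairwise non-adjacent, and protected edges pairwise disjoint.
\end{proof}

The recursion, and with it the proof of Theorem~\ref{t:main}, is complete.

\section{The hypotheses are best possible}\label{s:sharp}

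For the edge case of Theorem~\ref{t:sharp} we need one more lemma.

\begin{lemma}\label{l:paths}
Let $T$ and $S$ be edge-hypomorphic infinite locally finite trees. If $(a_0,\dots,a_k)$ is the sequence of degrees along a path in $S$, then it is also the sequence of degrees along a path in $T$. In particular, $T$ and $S$ have the same degree set.
\end{lemma}
\begin{proof}
Call a path in a forest $G$ \emph{good} if its sequence of degrees in $G$ is $(a_0,\dots,a_k)$. Let $\nu(G)$ be the supremum of the sizes of families of disjoint good paths. Suppose that $S$ has a good path $Z$ and $T$ has none. Then every good path in $T-e$ contains an end of $e$, so $\nu(T-e)\le2$ for all $e$.

By Lemma~\ref{l:finite} we may assume that $S$ arises from $T$ by changing finitely many edges. Let $X$ consist of their ends and the vertices of $Z$. All but finitely many edges $e$ of $T$ have distance more than $k$ from $X$. For such $e$, the good paths of $T-e$ avoid $X$. They are therefore good in $S-e$ and disjoint from $Z$, which is also good in $S-e$. Hence $\nu(S-e)>\nu(T-e)$.

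Let $t$ be the largest value of $\nu(T-e)$ attained for infinitely many $e$. Then $\nu>t$ holds for infinitely many edge-cards of $S$ but for only finitely many edge-cards of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Part (a) follows from Lemma~\ref{l:finite}, as $T$ is countable. For the other parts, call a vertex $y$ \emph{low} if $\deg y-1\notin D$.

(b) Let $\varphi$ match the vertex-cards of $T$ with those of $H$. By Lemma~\ref{l:finite}, $H$ is a tree and $\varphi$ preserves degrees. Given $v$, identify $H-\varphi(v)$ with $T-v$. Then $\varphi(v)$ has exactly one neighbour in each component. It is adjacent to every low neighbour of $v$, because $H$ has degree set $D$.

If $T$ has no leaf, then all its vertices are low, so $H\cong T$. If $T$ is a ray, then $H$ has maximum degree two and exactly one leaf, so it is a ray. Otherwise, walk from a leaf of $T$ to the first vertex $c$ of degree at least three, and let $v$ be the vertex before $c$. As $c$ is low, $\varphi(v)$ is adjacent to $c$. If $v$ is the leaf, we are done. If not, the other component of $T-v$ is a finite path, and $2\in D$. Then $3\notin D$, so $\varphi(v)$ is adjacent to an end of this path. Again $H\cong T$.

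(c) Any vertex of minimum degree is low. If $T$ has at least two low vertices, let $y_0y_1\dots y_k$ be a shortest path between two distinct ones. Otherwise let $y_0$ be the low vertex and $y_1$ any of its neighbours.

By Lemmas~\ref{l:finite} and~\ref{l:paths}, every graph edge-hypomorphic to $T$ is isomorphic to a tree $S$ with degree set $D$ obtained by adding an edge between the two components of $T-y_0y_1$. As $y_0$ is low, this edge has the form $y_0y$.

Suppose that $y\ne y_1$. Then $\deg_Ty_1-1$ and $\deg_Ty+1$ lie in $D$. Since $D$ does not contain three consecutive integers, $y_1$ is low in $S$ but not in $T$, and $y$ is low in $T$. So the path $y_0\dots y_k$ is defined, and $k\ge2$. If also $y\ne y_k$, then $y_1\dots y_k$ is a path of length $k-1\geq1$ between low vertices of $S$. By Lemma~\ref{l:paths}, $T$ has such a path too, contradicting the choice of $k$.

Thus $y$ is $y_1$ or $y_k$, and $\rec'(T)\le2$.
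\end{proof}

\end{document}
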